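\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{definition}

\newcommand{\Geo}{\mathrm{Geo}}

\title{On the Canonical Labeling of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em random geometric graph} is obtained by joining the close pairs among $n$ random points on a sphere. We give a deterministic canonical labeling algorithm whose expected running time on these graphs is polynomial in $n$, uniformly over all dimensions and all edge densities. The algorithm sees only the graph. In particular, a random geometric graph can be tested for isomorphism with any other graph in expected polynomial time. The proof rests on a theorem about the Weisfeiler--Leman classes of a random induced subgraph of a fixed graph. This theorem applies to every graph with few near-twins and to every graph of small maximum degree, and it requires no randomness in the edges.
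\end{abstract}

\section{Introduction}

Graph isomorphism tends to be easy on random inputs. Recall that a {\em canonical labeling} numbers the vertices of every graph in such a way that isomorphic graphs become equal. Babai, Erd\H{o}s and Selkow \cite{BES} showed how to find one efficiently for almost all graphs. After further work \cite{Bol,CP,LM,AKM,VZ}, a polynomial time algorithm is known to succeed with high probability on $G(n,p)$ for every $p$. The same is now known for random regular graphs of every degree \cite{IMM}.

Here we settle the corresponding problem for random geometric graphs. To sample $\Geo_d(n,p)$, pick $n$ independent uniform points on the unit sphere of $\mathbb R^d$. Join two of them if their angle is below a threshold, chosen so that each edge has probability $p$.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
There are a constant $C$ and a deterministic canonical labeling algorithm for all graphs such that, for all $n,d\ge 2$ and $0\le p\le 1$, its expected running time on $\Geo_d(n,p)$ is at most $n^C$.
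\end{restatable}

Polynomial time algorithms were available at the two ends of the range of $d$. For $d=2$ the graph is a proper circular-arc graph, and such graphs can be recognized and canonically labeled in polynomial time \cite{KKV}. When $d$ is large enough in terms of $n$ and $p$, the model is close to $G(n,p)$ in total variation \cite{BDER,LMSY}, so the results above apply with high probability. For general $d$ and $p$, the best earlier bounds that we know are the worst-case ones. These are Babai's quasipolynomial bound \cite{Bab16,Bab19} and, for testing isomorphism of graphs of maximum degree $\Delta$, the bound $n^{\mathrm{polylog}\,\Delta}$ of \cite{GNS}.

The difficulty is that the points determine all the edges. The proofs for $G(n,p)$ use the independence of the edges, and so do the smoothed analyses in \cite{GRS,AKM}. We use only the randomness of the {\em vertex set}. A sample of $n$ points is a random half of a sample of $2n$ points, so we fix a graph $G$ and study its random induced subgraphs.

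Let $\delta(u,v)=|N(u)\triangle N(v)|$, with neighborhoods taken in $G$. Two vertices of a graph are {\em $k$-equivalent} if they satisfy the same formulas of $k$-variable logic with counting. This is the equivalence computed by the $(k-1)$-dimensional Weisfeiler--Leman algorithm.

\begin{theorem}\label{thm:classes}
For every $0<\gamma\le\frac1{10}$ and $A\ge 2$ there is a $k$ with the following property. Let $G=(V,E)$ be an $n$-vertex graph and let $m=\lceil\exp(\log^\gamma n)\rceil$. Let $H=G[S]$, where $S$ is a uniformly random subset of $V$. Then with probability $1-\exp(-\Omega(\log^A n))$:
\begin{enumerate}
\item[(a)] If $|\{v:\delta(u,v)\le m^4\}|\le m$ for every $u\in V$, then $\delta(x,x')\le m^4$ whenever $x$ and $x'$ are $k$-equivalent in $H$.
\item[(b)] If $G$ has maximum degree at most $m^{10}$, then every $k$-equivalence class of $H$ meets every component of $H$ in at most $\exp(\log^{10\gamma}n)$ vertices.
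\end{enumerate}
\end{theorem}

We call $G$ {\em separated} if it satisfies the hypothesis of (a).

{\bf Strategy of the proof:} For $d\ge 3$, a random geometric graph is very likely to be separated, unless it or its complement has small degrees. In either case Theorem~\ref{thm:classes} leaves classes so small that Babai's algorithm, applied to two classes at a time, runs in polynomial time.

Most of the work is in part (a). To a set $R$ of {\em rows} and a disjoint set $Y$ of {\em columns} we attach an invariant that records the degrees and codegrees of the rows into the columns. It refines the multiset of neighbors' degrees, which was used for $G(n,p)$ by Czajka and Pandurangan \cite{CP} and, counting only edges that leave the neighborhood, by Linial and Mosheiff \cite{LM}. If many rows are far apart, then this invariant is very unlikely to take any given value. When the rows have high rank, the reason is that their degrees fluctuate. When the rank is low, the reason is that they determine many distances. We then show that two equivalent vertices with very different neighborhoods force two such invariants to be equal, where one of the two does not depend on $S\cap R$.

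The main proof is in Section~\ref{sec:main}. Section~\ref{sec:other} applies it to other random graphs.

\section{Technical Preliminaries}

\paragraph{Graph theory:} Throughout, $G$, $S$ and $H$ are as in Theorem~\ref{thm:classes}. Vertices of $S$ are called {\em present}, and $\|U\|=|U\cap S|$. To {\em expose} a vertex is to reveal whether it is present. For $Y\subseteq V$ let $\delta_Y(u,v)=|(N(u)\triangle N(v))\cap Y|$. This is a pseudometric on $V$.

Given a tuple $\bar a\in V^\ell$ and a function $f:\{0,1\}^\ell\to\{0,1\}$, the {\em cell} $f(\bar a)$ is the set of all $v\in V$ whose vector of adjacencies to $\bar a$ satisfies $f$. We say that it has $\ell$ {\em parameters}.

\paragraph{Asymptotics:} Logarithms are natural, $n$ is large, and implicit constants depend only on $\gamma$ and $A$. We set
\[
\lambda=\lceil\log^A n\rceil,\qquad s=\lceil\log^{\gamma/3}n\rceil,\qquad j=\lceil 3A/\gamma\rceil+1,\qquad k=j+12.
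\]
Thus $j$ and $k$ are constants, and
\begin{equation}\label{eq:par}
s^{j-1}\ge\lambda,\qquad \lambda^{s^2}=m^{o(1)}.
\end{equation}
An event is {\em negligible} if its probability is $e^{-\Omega(\lambda)}$. A union of $n^{O(1)}$ negligible events is negligible.

\paragraph{Logic:} For tuples $\bar a,\bar b$ of present vertices, of the same length at most $k$, we write $\bar a\equiv\bar b$ if they satisfy in $H$ the same $k$-variable formulas with counting quantifiers. We use the following standard facts \cite{IL,CFI}.
\begin{itemize}
\item Corresponding subtuples of equivalent tuples are equivalent.
\item If $\bar a\equiv\bar b$ have length less than $k$, then for every $y\in S$ there is a $y'\in S$ with $(\bar a,y)\equiv(\bar b,y')$.
\item The classes of vertices can be computed, in an isomorphism-invariant order, in time $n^{O(k)}$. They do not change when $H$ is complemented.
\end{itemize}

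\paragraph{Probability:} For every $u\ge1$ and every $\ell$,
\begin{equation}\label{eq:bin}
\Pr\big(\mathrm{Bin}(u,\tfrac12)=\ell\big)\le\min\big(\tfrac12,u^{-1/2}\big).
\end{equation}
We also need a multidimensional bound of Hal\'asz type (see \cite{Hal,FJZ}), whose short proof we include.

\begin{lemma}\label{lem:halasz}
Let $M$ be an integer matrix with $\lambda$ rows. Suppose that it has $K$ disjoint sets of columns, each of rank $\lambda$. If $\xi$ is a uniformly random $0/1$ vector, then $\Pr(M\xi=0)\le K^{-\lambda/2}$.
\end{lemma}
\begin{proof}
Choose disjoint column bases $B_1,\ldots,B_K$. By Fourier inversion on $(\mathbb R/\mathbb Z)^\lambda$ and H\"older's inequality,
\[
\Pr(M\xi=0)\le\int\prod_{i=1}^K\prod_{v\in B_i}|\cos\pi\langle\theta,v\rangle|\,d\theta
\le\prod_{i=1}^K\Big(\int\prod_{v\in B_i}|\cos\pi\langle\theta,v\rangle|^K\,d\theta\Big)^{1/K}.
\]
A nonsingular integer matrix preserves the uniform measure on the torus. Hence the right side equals $(\int_{-1/2}^{1/2}|\cos\pi x|^K dx)^\lambda$. Now use $|\cos\pi x|\le e^{-\pi^2x^2/2}$ for $|x|\le\frac12$.
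\end{proof}

The next lemma is an approximate form of the polynomial bound for sets with few distances \cite{DGS}.

\begin{lemma}\label{lem:few}
Let $(X,h)$ be a finite metric space, and let $(v_y)_{y\in X}$ be $0/1$ vectors that span a real space of dimension less than $r$. Suppose that for some $\kappa>0$ and $0\le\epsilon<(9r)^{-s}$,
\[
\big|\kappa\,|v_y-v_z|_1-h(y,z)\big|\le\epsilon\, h(y,z)\qquad\text{for all }y,z\in X.
\]
If every point of $X$ is at no more than $s$ distinct distances from the other points, then $|X|\le r^{s^2}$.
\end{lemma}
\begin{proof}
We first show that a subset $X'$ whose nonzero distances all lie in an interval $[\rho/8,\rho]$ has at most $r^s$ points. If not, we may assume that $|X'|=r^s+1$. Let $D_y$ be the set of nonzero distances from $y$ within $X'$, and consider the matrix
\[
M_{yz}=\prod_{u\in D_y}\Big(1-\frac{\kappa\,|v_y-v_z|_1}{u}\Big)\qquad(y,z\in X').
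\]
On $0/1$ vectors, $|v_y-v_z|_1$ is an affine function of $v_z$. So each row of $M$ is a polynomial of degree at most $s$ on a space of dimension less than $r$, and $M$ has rank at most $\binom{r-1+s}{s}\le r^s$. On the other hand, its diagonal entries are $1$ and its other entries are at most $9^s\epsilon<r^{-s}$ in absolute value. Thus $M$ is diagonally dominant and has full rank, a contradiction.

We now show, by induction on $s'\le s$, that a subset in which each point sees at most $s'$ nonzero distances has at most $r^{ss'}$ points. This is clear for $s'=0$. Let $\rho>0$ be the diameter of the subset. A maximal family of its points at pairwise distances at least $\rho/8$ has size at most $r^s$. So the subset splits into at most $r^s$ parts of diameter less than $\rho/4$. Every point sees some distance that is at least $\rho/2$, and therefore sees at most $s'-1$ distances within its part.
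\end{proof}

In the following lemma $B_\rho(x)$ is a ball in the graph distance.

\begin{lemma}\label{lem:overlap}
In a graph of maximum degree at most $t$, let $X$ be a set of vertices with $|B_\rho(x)|\le b$ for all $x\in X$, where $\rho\ge1$. Then every vertex $z$ lies in $B_\rho(x)$ for at most $(t+1)b^{\lceil\log_2\rho\rceil}$ vertices $x\in X$.
\end{lemma}
\begin{proof}
Let $T$ be the union of all shortest paths from $z$ to vertices of $X\cap B_\rho(z)$, and let $T_a=T\cap B_a(z)$. Then $|T_1|\le t+1$. Every vertex of $T_{2a}\setminus T_a$ lies in $B_a(u)$ for some $u\in T$ at distance exactly $a$ from $z$. Such a $u$ is within distance $\rho-a$ of some $x\in X$, so $B_a(u)\subseteq B_\rho(x)$. Hence $|T_{2a}|\le b|T_a|$, and the claim follows.
\end{proof}

\paragraph{Algorithms:} We use Babai's theorem on canonical forms of strings \cite{Bab16,Bab19}. It provides a constant $c\ge1$ and the following algorithm. The input is a group $\Gamma\le\mathrm{Sym}(\ell)$ and a string $w\in\{0,1\}^\ell$. In time $\exp(O(\log^c\ell))$, the algorithm finds a string $w^*$ in the orbit $\Gamma w$ that depends only on $\Gamma$ and on this orbit. It also finds the coset of the elements of $\Gamma$ that take $w$ to $w^*$. Groups are given by generators, which can first be replaced in polynomial time by the lexicographically least coset representatives along the stabilizer chain.

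Inserting this algorithm into the standard method for small color classes \cite{BL} gives the following.

\begin{lemma}\label{lem:small}
A graph on at most $n$ vertices, with an ordered partition into classes of size at most $b$, can be canonically labeled in time $n^{O(1)}\exp(O(\log^c b))$.
\end{lemma}
\begin{proof}
Allot consecutive intervals of labels $I_1,I_2,\ldots$ to the classes. We maintain a set of labelings $\Gamma\phi$, where $\Gamma$ is a group of permutations of the labels. Initially it consists of all labelings that send each class to its interval.

Go through the pairs $(i,i')$ in lexicographic order. The adjacencies under $\phi$ form a string on $I_i\times I_{i'}$, and $\Gamma$ acts on these at most $b^2$ positions. Compute the canonical string for this action, and retain the labelings that produce it. They form a coset of the stabilizer of that string in $\Gamma$. We obtain it from Babai's coset by taking a preimage under the action, which is a polynomial time operation on permutation groups.

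By induction, both $\Gamma$ and the set of labeled graphs given by $\Gamma\phi$ depend only on the isomorphism type of the input. At the end this set consists of a single graph.
\end{proof}

\section{The Main Theorem}\label{sec:main}

We begin with the invariant on which Theorem~\ref{thm:classes}(a) is based.

\begin{definition}
Let $R,Y\subseteq V$ be disjoint. The {\em profile} of a tuple $(y_1,\ldots,y_j)\in(R\cap S)^j$ is the multiset
\[
\Big\{\big(\|N(z)\cap Y\|,\ \delta_{Y\cap S}(y_1,z),\ldots,\delta_{Y\cap S}(y_j,z)\big)\ :\ z\in R\cap S\Big\}.
\]
The set of the profiles of all such tuples is denoted by $\Phi(R,Y)$. The pair $(R,Y)$ is {\em rich} if there is a set $F\subseteq R$ with $|F|\ge\max(m,|R|^{1/2})$ such that $\delta_Y(y,z)\ge m$ for all distinct $y,z\in F$.
\end{definition}

Note that richness does not depend on $S$.

\begin{lemma}\label{lem:profile}
Let $(R,Y)$ be rich, and let $\mathcal T$ be any function of $S\setminus R$. Then the event $\Phi(R,Y)=\mathcal T$ is negligible.
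\end{lemma}
\begin{proof}
Let $F$ witness richness, and put $r=2\lambda$, $K=r^5$ and $\eta=m^{-1/3}$. Fix a partition $Y=Y_1\cup\cdots\cup Y_{2K}$ such that
\begin{equation}\label{eq:part}
\delta_{Y_i}(y,z)=(1\pm\eta)\frac{\delta_Y(y,z)}{2K}\qquad\text{for all $i$ and all }y,z\in F.
\end{equation}
By Chernoff's bound, a random partition has this property with positive probability. The {\em row} of $y$ on $Y_i$ is the indicator vector of $N(y)\cap Y_i$.

\medskip
{\em Case 1: For every $i$, every subspace of $\mathbb R^{Y_i}$ of dimension less than $r$ contains the rows of at most $|F|/(2r)$ vertices of $F$.}

For each $i$, the rows on $Y_i$ of $r$ independent random vertices of $F$ are linearly independent with probability at least $\frac12$. So we can fix $z_1,\ldots,z_r\in F$ whose rows are independent on $K$ of the parts.

Suppose that the $r$ degrees $\|N(z_a)\cap Y\|$ take at most $\lambda$ values. Then there are $\lambda$ indices $a$ for which the degree of $z_a$ equals that of some $z_{a'}$ with $a'<a$. There are at most $r^{2\lambda}$ choices for these pairs $(a,a')$. For each choice, the $\lambda$ differences of rows are independent on $K$ parts. By Lemma~\ref{lem:halasz} the total probability is at most $r^{2\lambda}K^{-\lambda/2}=r^{-\lambda/2}$, which is negligible.

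Now expose $V\setminus R$. This determines $\mathcal T$ and the degree $\|N(z)\cap Y\|$ of every $z\in R$. We may assume that these degrees divide $R$ into at least $\lambda$ nonempty classes. The equality $\Phi(R,Y)=\mathcal T$ prescribes the number of present vertices in each class. By \eqref{eq:bin}, it has probability at most $2^{-\lambda}$.

\medskip
{\em Case 2: There are an index $i$ and a set $F_0\subseteq F$ with $|F_0|>|F|/(2r)$ whose rows on $Y_i$ span a space of dimension less than $r$.}

Expose $V\setminus R$ and write $h=\delta_{Y\cap S}$. Outside a negligible event, $h(y,z)=(1\pm\eta)\delta_Y(y,z)/2$ for all $y,z\in F$. By \eqref{eq:part}, $K\delta_{Y_i}=(1\pm3\eta)h$ on $F$. By \eqref{eq:par}, $3\eta<(9r)^{-s}$, so Lemma~\ref{lem:few} applies to the subsets of $(F_0,h)$. We may also assume that $|\mathcal T|\le|R|^j$, since otherwise $\Phi(R,Y)\neq\mathcal T$.

Put $m_0=r^{s^2}+1$ and $\zeta=1/(4sm_0^2)$, so that $\zeta=m^{-o(1)}$. For $X\subseteq F_0$, call $y\in X$ a {\em splitter} of $X$ if there are $s$ disjoint sets of integers, each of which contains $h(y,z)$ for at least $\zeta|X|$ vertices $z\in X$.

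We claim that if $|X|\ge m^{1/2}$, then at least half of the vertices of $X$ are splitters. Call a value {\em light} for $y$ if it equals $h(y,z)$ for fewer than $\zeta|X|$ vertices $z\in X$. The value $0$ is light, since $\zeta|X|>1$. If $y$ is not a splitter, then fewer than $s$ values are not light for it. Moreover, its light values account for fewer than $2s\zeta|X|$ vertices, or else we could group them greedily into $s$ sets as required.

Suppose that the claim fails, and pick $m_0$ independent random non-splitters. For a given ordered pair $y,z$ of these choices, $h(y,z)$ is light for $y$ with probability less than $4s\zeta=m_0^{-2}$. So for some choice this happens for no pair. We obtain $m_0$ distinct points, each of which sees fewer than $s$ distances to the others. This contradicts Lemma~\ref{lem:few} and proves the claim.

Next we build an $s$-ary tree of depth $j$, whose nodes are subsets of $F_0$ and whose root is $F_0$. At a node $X$ of depth less than $j$, expose $\lambda$ splitters of $X$ that have not been exposed before. Except with probability $2^{-\lambda}$, one of them is present. Call it $y_X$, and let $J_1,\ldots,J_s$ be its sets of integers. The children of $X$ are the sets $\{z\in X:h(y_X,z)\in J_a\}$. Every node has at least $\zeta^j|F_0|=|F|^{1-o(1)}$ vertices, while at most $s^j\lambda=m^{o(1)}$ vertices of $R$ are ever exposed. Thus, outside a negligible event, the construction succeeds and every leaf has at least $|F|^{1/2}\ge|R|^{1/4}$ unexposed vertices.

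Enlarge each leaf to the set of all $z\in R$ that satisfy the $j$ conditions $h(y_X,z)\in J_a$ on the path to it. The enlarged leaves are pairwise disjoint. Consider a node of depth $j-1$. The $j$ splitters chosen at this node and at its ancestors form a tuple of present vertices. The profile of this tuple determines how many present vertices lie in each of the $s$ enlarged leaves below the node. If $\Phi(R,Y)=\mathcal T$, then this vector of $s$ numbers is one of at most $|R|^j$ known vectors. By \eqref{eq:bin}, this has probability at most
\[
|R|^j\cdot|R|^{-s/8}\le\tfrac12 .
\]
These $s^{j-1}\ge\lambda$ events depend on disjoint sets of vertices. So they all occur with probability at most $2^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(a)]
There are $n^{O(1)}$ cells with at most ten parameters. By Chernoff's bound and Lemma~\ref{lem:profile}, we may assume that all such cells satisfy the following.
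\begin{enumerate}
\item[(P1)] If $|U|\ge m$, then $\|U\|\ge|U|/4$.
\item[(P2)] If $(R,Y)$ is rich and $R,R',Y'$ are pairwise disjoint, then $\Phi(R,Y)\ne\Phi(R',Y')$.
\end{enumerate}
The rest of the proof is deterministic.

Suppose that $x\equiv x'$ and $\delta(x,x')>m^4$. The two vertices have the same degree in $H$, so (P1) gives $\|N(x')\setminus N(x)\|\ge m^4/8$. Choose $x''$ with $(x,x')\equiv(x',x'')$, and let
\[
R_0=N(x'')\setminus N(x').
\]
Then $\|R_0\|\ge m^4/8$, and $R_0$ is disjoint from $N(x')\setminus N(x)$. For $y,y'\in S$ let
\[
Q(y,y')=R_0\cap\big(N(y)\triangle N(y')\big).
\]

\begin{proposition}\label{prop:descent}
Let $R$ be the intersection of $R_0$ with a cell that has at most three parameters, all of them present. If $\|R\|\ge m^3$, then:
\begin{enumerate}
\item[(i)] There is a $v\in S$ with $\|R\cap N(v)\|\ge m^3$ and $\|R\setminus N(v)\|\ge m^3$.
\item[(ii)] There are $y,y'\in S$ with $m^3\le\|Q(y,y')\|\le\|R\|+2m$.
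\end{enumerate}
\end{proposition}

Assume this for the moment. By (ii) with $R=R_0$, there is a set $Q=Q(y,y')$ with $\|Q\|\ge m^3$. Choose one with $\|Q\|$ minimal. By (i), there is a $v\in S$ such that $R=Q\cap N(v)$ satisfies $m^3\le\|R\|\le\|Q\|-m^3$. Applying (ii) to this $R$ gives a set $Q'$ of the same form as $Q$ with
\[
m^3\le\|Q'\|\le\|Q\|-m^3+2m<\|Q\|.
\]
This contradiction proves (a).

\medskip
{\em Proof of Proposition~\ref{prop:descent}:} Write $R=f(\bar a)$, where $\bar a=(x',x'',\ldots)$ has length at most five and $f$ requires adjacency to the second entry and non-adjacency to the first. Choose $\bar a^-=(x,x',\ldots)$ with $\bar a^-\equiv\bar a$. Then choose $\bar a^+$ with
\begin{equation}\label{eq:shift}
(\bar a^-,\bar a)\equiv(\bar a,\bar a^+).
\end{equation}
Let $R^-=f(\bar a^-)$ and $R^+=f(\bar a^+)$. The first two entries of $\bar a^-$ and of $\bar a$ define the disjoint sets $N(x')\setminus N(x)$ and $R_0$. Hence $R^-\cap R_0=\emptyset$ and, by \eqref{eq:shift}, $\|R^+\cap R_0\|=0$. Put
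\[
Y^-=V\setminus(R^-\cup R),\qquad Y=V\setminus(R\cup R^+).
\]
The existence of a tuple with a given profile is expressible with $j+2$ variables in addition to the parameters. So \eqref{eq:shift} gives $\Phi(R^-,Y^-)=\Phi(R,Y)$. Since $R$ meets neither $R^-$ nor $Y^-$, (P2) shows that $(R,Y)$ is not rich.

Consequently, a maximal subset of $R$ with pairwise $\delta_Y$-distances at least $m$ has fewer than $|R|^{1/2}$ vertices. By (P1), one of these is at $\delta_Y$-distance less than $m$ from at least $|R|^{1/2}/4>4m$ present vertices of $R$. As $G$ is separated, we can choose five of the latter with pairwise $\delta$-distances greater than $m^4$. For any two of them, $z$ and $z'$, the set $U=N(z)\triangle N(z')$ satisfies
\begin{equation}\label{eq:U}
\|U\|\ge m^4/4,\qquad\|U\setminus(R\cup R^+)\|<2m .
\end{equation}

Suppose that (i) fails for $R$. It then fails for $R^+$ too, because $\bar a\equiv\bar a^+$. So in each of $R\cap S$ and $R^+\cap S$, every present vertex has fewer than $m^3$ neighbors or fewer than $m^3$ non-neighbors. Two of our five vertices satisfy the same alternatives in both sets. For these two, $\|U\|<4m^3+2m$, contrary to \eqref{eq:U}.

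For (ii), take any two of the five vertices. By \eqref{eq:U}, $\|U\cap R\|\ge m^3$ or $\|U\cap R^+\|\ge m^3$. In the first case the pair $z,z'$ is as required, since $\|R^+\cap R_0\|=0$. In the second case choose $y,y'$ with
\[
(\bar a^-,\bar a,y,y')\equiv(\bar a,\bar a^+,z,z').
\]
Then $N(y)\triangle N(y')$ has at least $m^3$ present vertices in $R$, and fewer than $2m$ outside $R^-\cup R$. Since $R^-\cap R_0=\emptyset$, the pair $y,y'$ is as required.
\end{proof}

For graphs of small degree we use the sizes of the layers around a vertex, an invariant that goes back to Bollob\'as \cite{Bol}. One such sequence does not give a small enough probability, so we compare many of them.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(b)]
Let $t=m^{10}$, $\tau=\log t$, $b_1=e^{\tau^3}$ and $b_2=e^{\tau^4}$. The {\em growth sequence} of length $h$ of a vertex is $(\ell_1,\ldots,\ell_h)$, where $\ell_a$ counts the vertices at distance $a$ from it. When a breadth-first search runs through unexposed vertices, the size of each layer is binomial given the earlier layers. By \eqref{eq:bin}, the search produces a prescribed growth sequence with probability at most
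\begin{equation}\label{eq:growth}
\prod_{a:\,\ell_a>0}\min\big(\tfrac12,\ell_a^{-1/2}\big).
\end{equation}

Suppose that a component of $H$ contains a set $X$ of more than $e^{\tau^9}$ equivalent vertices. Let $\rho$ be the least radius with $|B_\rho(x)|\ge b_2$, where balls are taken in $H$. This radius is the same for all $x\in X$, it is at most $b_2$, and $|B_\rho(x)|\le(t+1)b_2$. By Lemma~\ref{lem:overlap}, each of these balls meets at most $e^{O(\tau^8)}$ of the others. So two of them are disjoint.

Since $\tau^9\le\log^{10\gamma}n$, it suffices to fix $x,x'\in V$ and to show that the following event $\mathcal E$ is negligible: $x$ and $x'$ are present, $x\equiv x'$, the radius $\rho$ exists, and $B_\rho(x)\cap B_\rho(x')=\emptyset$.

Find $\rho$ and $B_\rho(x')$ by breadth-first search, and delete the exposed vertices from $G$. On $\mathcal E$, this does not change $B_\rho(x)$. If $\rho>\lambda$ we are done by \eqref{eq:growth}, because $x$ must have the same growth sequence as $x'$. So assume that $\rho\le\lambda$.

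For $i,h\ge1$ with $i+h\le\rho$, let $\Sigma_{i,h}$ be the set of growth sequences of length $h$, in $H-B_{i-1}(x')$, of the vertices at distance $i$ from $x'$. This set is determined by $B_\rho(x')$, and $|\Sigma_{i,h}|\le(t+1)b_2$. The distances involved are expressible with at most five variables. So on $\mathcal E$, the same definition with $x$ in place of $x'$ gives the same set.

Suppose that $\mathcal E$ holds, and take a breadth-first spanning tree of $B_\rho(x)$. Call a vertex {\em heavy} if its subtree has at least $b_1$ vertices. Every other vertex lies in a subtree of size less than $b_1$ that hangs from a heavy vertex. So there are at least $b_2/(1+tb_1)$ heavy vertices. For a heavy vertex $y$ in layer $i\ge1$, let $h\le\rho-i$ be the least radius for which the ball around $y$ in $H-B_{i-1}(x)$ has at least $b_1$ vertices. This ball has at most $(t+1)b_1$ vertices.

Some pair $(i,h)$ is shared by $b_2^{1-o(1)}$ heavy vertices. By Lemma~\ref{lem:overlap}, each of their balls is within distance $2$ in $G$ of at most $e^{O(\tau^3\log\lambda)}=b_2^{o(1)}$ of the others. Hence there are $\lambda$ such vertices $y_1,\ldots,y_\lambda$ whose balls are at pairwise distances at least $3$ in $G$.

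We bound the probability of this configuration for a fixed pair $(i,h)$. Find $B_{i-1}(x)$ by breadth-first search and again delete the exposed vertices. On $\mathcal E$ this ball has fewer than $b_2$ vertices, so there are at most $tb_2$ candidates for each of $y_1,\ldots,y_\lambda$. There are at most $(t+1)b_2$ candidates in $\Sigma_{i,h}$ for each of their growth sequences.

Each such sequence has an entry $\ell_a\ge(b_1-1)/\lambda\ge b_1^{3/4}$. A layer is at most $t$ times larger than the one before it, so $\ell_{a-u}\ge b_1^{1/2}$ for all $0\le u\le\tau^2/4$. Thus the product in \eqref{eq:growth} is at most $e^{-\tau^5/16}$. Run the $\lambda$ searches one after another. In our configuration they examine disjoint sets of vertices, so these bounds multiply. The probability of the configuration is therefore at most
\[
\Big(t(t+1)\,b_2^2\,e^{-\tau^5/16}\Big)^\lambda\le e^{-\lambda}.
\]
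There are at most $\lambda^2$ pairs $(i,h)$, so $\mathcal E$ is negligible.
\end{proof}

It remains to check the hypotheses of Theorem~\ref{thm:classes} for geometric graphs. Let $(\mathcal X,\mu)$ be a probability space, and let $W:\mathcal X^2\to[0,1]$ be symmetric and measurable. The graph $G(n,W)$ has $n$ independent $\mu$-random points as its vertices, and each pair $x,y$ is joined independently with probability $W(x,y)$. Put
\[
D_W(x,y)=\int\Big(W(x,z)\big(1-W(y,z)\big)+W(y,z)\big(1-W(x,z)\big)\Big)\,d\mu(z).
\]

\begin{lemma}\label{lem:kernel}
Suppose that $\mu\{y:D_W(x,y)\le4m^4/n\}\le1/n$ for every $x$. Then $G(n,W)$ is separated outside a negligible event.
\end{lemma}
\begin{proof}
Call two points $x,y$ close if $D_W(x,y)\le4m^4/n$. A given vertex is close to $m$ or more of the others with probability at most $1/m!$. Given the positions of two vertices that are not close, their $\delta$-distance is at least a binomial variable of mean at least $3m^4$. It is therefore at most $m^4$ with probability $e^{-\Omega(m^4)}$. A union bound finishes the proof.
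\end{proof}

\begin{lemma}\label{lem:sphere}
Let $d\ge3$ and $0\le p\le1$. Outside a negligible event, either $\Geo_d(n,p)$ is separated, or it or its complement has maximum degree at most $m^{10}$.
\end{lemma}
\begin{proof}
Let $q=\min(p,1-p)$. If $nq\le m^9$, the second alternative follows from Chernoff's bound. So assume that $nq>m^9$.

Let $\mu$ be the uniform measure on the sphere, and let $C(x)$ be the cap of measure $q$ centered at $x$. Up to a null set, the points adjacent to $x$ form either $C(x)$ or the complement of $C(-x)$. In both cases $D_W(x,y)=\mu(C(x)\triangle C(y))$. This is a continuous function $g$ of the angle between $x$ and $y$, and it has three further properties.
\begin{itemize}
\item It is nondecreasing. Indeed, let $y$ be closer to $x$ than $y'$ is. The reflection that swaps $y$ and $y'$ maps $C(y')\setminus C(y)$ onto $C(y)\setminus C(y')$, and moves its points closer to $x$.
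\item It satisfies $g(K\alpha)\le Kg(\alpha)$ for positive integers $K$ with $K\alpha\le\pi$, by the triangle inequality.
\item It satisfies $g(\pi/2)\ge q$. Indeed, for $y\perp x$ the caps $C(y)$ and $C(-y)$ have disjoint interiors and meet $C(x)$ in equal measure.
\end{itemize}

Let $\epsilon=4m^4/n$ and $K=\lfloor q/(2\epsilon)\rfloor\ge2$, and let $\alpha$ be the largest angle with $g(\alpha)\le\epsilon$. Then $K\alpha<\pi/2$, since otherwise $g(\pi/2)\le Kg(\alpha)\le q/2$. Also $g(K\alpha)\le q/2$.

Write $\sigma(\beta)$ for the measure of a cap of angular radius $\beta$. Every $y$ within angle $K\alpha$ of $x$ has $\mu(C(x)\cap C(y))\ge3q/4$, and the mean of this measure over all $y$ is $q^2$. By Markov's inequality, $\sigma(K\alpha)\le4q/3$.

Now $\sigma(\beta)$ is proportional to $\int_0^\beta\sin^{d-2}u\,du$, and $\sin(Ku)\ge(2K/\pi)\sin u$ for $0\le u\le\alpha$. Since $d\ge3$,
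\[
\sigma(K\alpha)\ge K(2K/\pi)^{d-2}\sigma(\alpha)\ge\tfrac2\pi K^2\sigma(\alpha).
\]
It follows that
\[
n\sigma(\alpha)=O\Big(\frac{nq}{K^2}\Big)=O\Big(\frac{m^8}{nq}\Big)=O\Big(\frac1m\Big),
\]
with absolute implicit constants. So Lemma~\ref{lem:kernel} applies.
\end{proof}

We can now describe the algorithm and bound its running time.

\mainTheorem*
\begin{proof}
Take $\gamma=1/(10c)$ and $A=c+1$, where $c$ is the constant of Lemma~\ref{lem:small}. This fixes $k$. On an input graph $H$, the algorithm acts as follows.
\begin{enumerate}
\item If $H$ is a proper circular-arc graph, label it by the algorithm of \cite{KKV} and stop.
\item If more than half of the vertex pairs are edges, replace $H$ by its complement.
\item Compute the ordered partition of $H$ into $k$-equivalence classes.
\item Label each component, with the induced ordered partition, by Lemma~\ref{lem:small}. Sort the labeled components lexicographically and concatenate their labelings.
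\end{enumerate}
All the choices are invariant under isomorphism, so the result is a canonical labeling of every graph. Let $b$ be the largest size of the intersection of a class and a component. On inputs with at most $n$ vertices the running time is $n^{O(1)}\exp(O(\log^c b))$, and so never more than $\exp(O(\log^c n))$.

For $d=2$ the input is the intersection graph of arcs of equal length, and the algorithm stops at the first step.

Let $d\ge3$. To keep our notation, we take $n$ even and bound the expected time on $\Geo_d(n/2,p)$. We may assume that $n$ is large. Sample $G$ from $\Geo_d(n,p)$ and choose $S$ independently. Conditioned on $|S|=n/2$, the graph $H=G[S]$ has the required distribution. This conditioning has probability at least $1/(n+1)$, so negligible events remain negligible.

Apply Lemma~\ref{lem:sphere} to $G$. If $G$ is separated, then Theorem~\ref{thm:classes}(a) gives $b\le m$. If $G$ or its complement has maximum degree at most $m^{10}$, then the second step selects the corresponding sparse graph on $S$, and Theorem~\ref{thm:classes}(b) applies to it. Thus $b\le\exp(\log^{1/c}n)$ outside a negligible event, and for such $b$ the running time is $n^{O(1)}$. The negligible event contributes at most
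\[
\exp\big(O(\log^c n)-\Omega(\log^{c+1}n)\big)=o(1)
\]
to the expectation. None of the constants depends on $d$ or $p$.
\end{proof}

\section{Connections with Other Random Graphs}\label{sec:other}

Apart from the circular case, geometry entered the proof only through Lemma~\ref{lem:sphere}. So the same algorithm handles other models in which the randomness lies in the choice of the vertices.

\begin{theorem}\label{thm:other}
The algorithm of Theorem~\ref{thm:main} runs in expected time $n^{O(1)}$ on each of the following inputs.
\begin{enumerate}
\item[(i)] The graph $G(n,W)$, for any fixed $W$ for which there are $\alpha,C_0>0$ with
\[
\mu\{y:D_W(x,y)\le\epsilon\}\le C_0\,\epsilon^{1+\alpha}\qquad\text{for all $x$ and all }\epsilon>0.
\]
\item[(ii)] A uniformly random induced subgraph of any $n$-vertex regular graph, of any degree, in which two distinct vertices share at most half of their neighbors.
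\end{enumerate}
\end{theorem}
\begin{proof}
In (i), $C_0(4m^4/n)^{1+\alpha}\le1/n$ for large $n$. So Lemma~\ref{lem:kernel} can replace Lemma~\ref{lem:sphere} in the proof of Theorem~\ref{thm:main}.

In (ii), $|S|\ge n/4$ outside a negligible event. If the degree is at most $m^{10}$, we use Theorem~\ref{thm:classes}(b). Otherwise $\delta(u,v)>m^4$ for all $u\ne v$, and we use Theorem~\ref{thm:classes}(a). The running time is then bounded as before.
\end{proof}

The last case also gives a rigidity statement. If all $\delta$-distances in $G$ exceed $m^4$, then outside a negligible event all $k$-equivalence classes of $G[S]$ are singletons. In particular, $G[S]$ has no nontrivial automorphism.

\section{Discussion and Open Problems}

We do not know whether a random induced subgraph of an {\em arbitrary} graph can be canonically labeled in expected polynomial time. A positive answer would cover $G(n,W)$ for every $W$. Theorem~\ref{thm:classes} leaves out the graphs that have both large degrees and large clusters of near-twins. The large connected graphs that arise there can have large orbits, as complete multipartite graphs show, so some further decomposition would be needed.

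The exponent in Theorem~\ref{thm:main} is large, and the algorithm depends on Babai's group-theoretic method. It would be interesting to know whether color refinement, followed by a combinatorial treatment of the remaining small classes, already suffices for random geometric graphs.

\end{document}
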